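\documentclass[aps,prd,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\sump}{\sideset{}{'}\sum}
\newcommand{\Uc}{U^{\mathrm{cross}}}
\newcommand{\Ul}{U^{\mathrm{like}}}
\newcommand{\br}{\mathbf r}
\newcommand{\bk}{\mathbf k}
\newcommand{\bn}{\mathbf n}
\allowdisplaybreaks

\begin{document}

\title{Sharp limits on quantum gravitoelectric-gravitomagnetic repulsion\\ at all multipole orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive, in linearized quantum gravity, the two-graviton interaction between isotropic objects with mass and mass-current multipoles of every order, for arbitrary spectra, separation and temperature. The gravitoelectric-gravitomagnetic part is a positive superposition of Yukawa potentials and is therefore repulsive. For multipole orders $\ell$ and $\ell'$ at zero temperature, it varies as $r^{-2\ell-2\ell'}$ in the near regime and as $r^{-2\ell-2\ell'-3}$ in the far regime. For identical parity-symmetric objects coupled linearly to the field, we prove that the repulsion is at most $187/443$ of the attraction, in energy and in force, at every distance and temperature. Two different such objects can repel only if the product of their gravitoelectric-gravitomagnetic asymmetries exceeds $128/315$. Both constants are optimal. Identical isotropic objects do not repel even when parity or time-reversal symmetry is broken, although chirality can cancel the $r^{-10}$ attraction exactly. Identical anisotropic objects, in contrast, can repel at every distance.
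\end{abstract}

\maketitle

\section{Introduction}

The observation of gravitational waves~\cite{LIGO} established that the gravitational field has radiative degrees of freedom. If they are quantized, their low-energy effects can be computed without a complete theory of quantum gravity. A familiar example is the quantum correction to the Newtonian potential~\cite{Donoghue}.

Extended objects are also polarized by the fluctuating curvature, and the induced moments interact. For mass quadrupoles the potential is attractive and passes from $r^{-10}$ to $r^{-11}$ as retardation sets in~\cite{Ford,Wu2016,Holstein}. Mass-current quadrupoles behave in the same way~\cite{Hao2024}. Thermal gravitons~\cite{Wu2017,Cheng} and a gravitodiamagnetic coupling~\cite{Hao2026} have been studied as well.

Hao, Hu and Yu~\cite{Hao2025} found that an induced mass quadrupole and an induced mass-current quadrupole repel, and asked whether this repulsion can overcome the attraction. Their answer was negative for two identical isotropic two-level objects at zero temperature. It rests on the near and far expansions and on a numerical curve between them, and it counts one of the two cross terms present for such a pair. To our knowledge, the gravitational results so far stop at quadrupole order. They do not determine how much of the attraction can be cancelled, or how different two objects must be in order to repel.

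Electrodynamics supplies several of the ideas used below. Feinberg and Sucher~\cite{FS} wrote the two-photon potential as a superposition of Yukawa potentials and obtained the retarded electric-magnetic repulsion. Higher multipoles were included in Refs.~\cite{Au,Michels,Emig}, and chiral molecules are treated in Refs.~\cite{Jenkins,Safari}. Plane waves are a standard basis for the Casimir interaction of spheres~\cite{Schoger2022}, whose sign can depend on distance and temperature~\cite{Schoger2024}. Kenneth and Klich~\cite{KK} proved by a positivity argument that mirror images attract. On the gravitational side, Holstein~\cite{Holstein} applied the Feinberg-Sucher method to mass quadrupoles.

Here we obtain the gravitational interaction at all multipole orders and use it to settle both questions with optimal constants. The proofs are analytic and cover every separation and temperature.

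Section~\ref{sec:form} defines the coupling and the response functions. Section~\ref{sec:int} gives the interaction and its asymptotic forms, and Sec.~\ref{sec:comp} compares repulsion with attraction. The longer derivations are in the appendices. We set $\hbar=c=k_B=1$. Repeated spatial indices are summed, $L=i_1\cdots i_\ell$ is a multi-index, and angular brackets around indices denote the symmetric trace-free (STF) part.

\section{The basic formalism}\label{sec:form}

We take the quantized gravitoelectric and gravitomagnetic fields $E_{ij}$ and $B_{ij}$ of Ref.~\cite{Hao2025} and pass to circular polarizations. They combine into
\begin{equation}\label{F}
F_{ij}\equiv\frac{E_{ij}+iB_{ij}}{\sqrt2}
=\int d^3k\sqrt{\frac{8\pi Gk^3}{(2\pi)^3}}\;e_ie_j
\left[g_{\bk,+}e^{i\bk\cdot\br-ikt}+g^\dagger_{\bk,-}e^{-i\bk\cdot\br+ikt}\right].
\end{equation}
Here $g_{\bk,\pm}$ annihilates a graviton of helicity $\pm2$, $\mathbf e=(\mathbf e_1+i\mathbf e_2)/\sqrt2$, and $(\mathbf e_1,\mathbf e_2,\hat{\bk})$ is a right-handed orthonormal triad. The higher tidal fields are $F_L=\partial_{\langle i_1}\cdots\partial_{i_{\ell-2}}F_{i_{\ell-1}i_\ell\rangle}$, and likewise $E_L$ and $B_L$.

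An object at rest couples to these fields through its STF multipole moments~\cite{Ross},
\begin{equation}\label{H}
H_{\mathrm{int}}=-\sum_{\ell\ge2}\frac{Q_LE_L+M_LB_L}{\ell!}
=-\sum_{\ell\ge2}\frac{Z_L^\dagger F_L+Z_LF_L^\dagger}{\ell!},
\qquad Z_L=\frac{Q_L+iM_L}{\sqrt2}.
\end{equation}
The $Q_L$ are the mass moments. The $M_L$ are the mass-current moments with their numerical coupling factors absorbed. Thus the term $-\frac13S_{ij}B_{ij}$ of Ref.~\cite{Hao2025} corresponds to $M_{ij}=\frac23S_{ij}$, and the corrected term $-\frac23S_{ij}B_{ij}$ of Ref.~\cite{Hao2026} to $M_{ij}=\frac43S_{ij}$. Our bounds do not depend on this factor.

The objects and the field are in equilibrium at temperature $T$, with Matsubara frequencies $u_n=2\pi nT$. A primed sum runs over $n\ge0$ with half weight at $n=0$. At $T=0$ the objects are in nondegenerate ground states, and $T\sum'_n$ stands for $\int_0^\infty du/2\pi$.

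We call an object isotropic if its Hamiltonian is rotationally invariant. Then $\langle Z_L\rangle=0$, different orders are uncorrelated, and the response at order $\ell$ is described by two functions of $u=u_n$:
\begin{align}
\int_0^{1/T}d\tau\,e^{iu\tau}\langle Z_L(\tau)Z^\dagger_{L'}(0)\rangle&=\frac{\ell!}{2}\,s_\ell(u)\,\Delta_{LL'},\nonumber\\
\int_0^{1/T}d\tau\,e^{iu\tau}\langle Z_L(\tau)Z_{L'}(0)\rangle&=\frac{\ell!}{2}\,d_\ell(u)\,\Delta_{LL'}.\label{sd}
\end{align}
Here $\tau$ is imaginary time and $\Delta$ is the STF projector. Cyclicity of the trace gives $d_\ell(-u)=d_\ell(u)$. Inserting energy eigenstates with Boltzmann weights $w_\mu$ and level spacings $\omega_{\nu\mu}=\omega_\nu-\omega_\mu$ gives
\begin{equation}\label{spec}
s_\ell(u)=\frac{2}{(2\ell+1)\,\ell!}\sum_{\mu,\nu,L}\frac{w_\mu-w_\nu}{\omega_{\nu\mu}-iu}\,|\langle\mu|Z_L|\nu\rangle|^2=s_\ell(-u)^* .
\end{equation}
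For degenerate levels the fraction is replaced by $w_\mu\delta_{n0}/T$. Hence $s_\ell$ is a combination, with nonnegative coefficients, of $\delta_{n0}$ and of functions $1/(\omega\pm iu)$ with $\omega>0$.

If the object is also parity symmetric, $Q_L$ and $M_L$ are uncorrelated because their parities are opposite. In that case
\begin{equation}\label{ab}
s_\ell=\alpha_\ell+\beta_\ell,\qquad d_\ell=\alpha_\ell-\beta_\ell,
\end{equation}
where $\alpha_\ell(u)$ and $\beta_\ell(u)$ are the polarizabilities at imaginary frequency $iu$, defined by $Q_L=\alpha_\ell E_L$ and $M_L=\beta_\ell B_L$. Since $Q_L$ and $M_L$ are Hermitian, each polarizability is a nonnegative combination of $\delta_{n0}$ and of functions $\omega/(\omega^2+u^2)$. It is therefore nonnegative and nonincreasing for $u\ge0$. We make no other assumption on the shape of the spectrum.

As in Refs.~\cite{Ford,Hao2025}, we study the part of the interaction that is of order $G^2$ and bilinear in the responses of the two objects. The words attraction and repulsion refer to this part. The Newtonian force and the other terms that involve the total masses~\cite{Donoghue,Holstein} are separate contributions.

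\section{The quantum gravitoelectric-gravitomagnetic interaction at all multipole orders}\label{sec:int}

Consider isotropic objects A and B a distance $r$ apart. The polarization sums at order $\ell$ reduce to two polynomials,
\begin{equation}\label{pq}
p_\ell(t)=\sum_{m=0}^{\ell-2}c_m(1-t^2)^m,\qquad
q_\ell(t)=\sum_{m=0}^{\ell-2}c_m(1-t^2)^{\ell-m},\qquad
c_m=\frac{\binom{\ell-2}{m}\binom{\ell+2}{m}}{\binom{2\ell}{\ell-2}} .
\end{equation}
The $c_m$ are hypergeometric probabilities, with $\sum_m c_m=1$ and $\sum_m mc_m=(\ell^2-4)/2\ell$. The lowest cases are
\begin{equation}
p_2=1,\quad q_2=(1-t^2)^2,\quad p_3=1-\tfrac56t^2,\quad q_3=(1-t^2)^2\left(1-\tfrac16t^2\right).
\end{equation}
For each object define
\begin{equation}\label{amp}
\mathcal D(u,k)=\sum_{\ell\ge2}\frac{(2k^2)^\ell}{\ell!}\,p_\ell\!\left(\frac uk\right)d_\ell(u),\qquad
\mathcal S(u,k)=\sum_{\ell\ge2}\frac{(2k^2)^\ell}{\ell!}\,q_\ell\!\left(\frac uk\right)s_\ell(u).
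\end{equation}
Fourth-order perturbation theory, carried out in Appendices~\ref{app:pert} and \ref{app:pol}, gives the interaction free energy
\begin{equation}\label{master}
U_{AB}(r)=-G^2T\sump_n\int_{u_n}^\infty dk\,\frac{e^{-2kr}}{r}\,
\mathrm{Re}\left[\mathcal D_A^*\mathcal D_B+\mathcal S_A\mathcal S_B\right](u_n,k).
\end{equation}
Appendix~\ref{app:pol} also proves that
\begin{equation}\label{pqineq}
0\le(1-t^2)^2p_\ell(t)\le q_\ell(t)<p_\ell(t)\le1\qquad(0<t\le1).
\end{equation}

If infinitely many orders contribute, we assume $s_\ell(0)\le\mathrm{const}\times R^{2\ell}/(2\ell-1)!!$, which says that the Love numbers referred to a radius $R$ are bounded. The spectral sums give $|s_\ell(u)|,|d_\ell(u)|\le s_\ell(0)$, so both series in Eq.~(\ref{amp}) are bounded by a multiple of $\cosh2kR$. Equation~(\ref{master}) and its $r$ derivatives then converge absolutely for $r>R_A+R_B$.

To separate the orders, put $N=\ell+\ell'$ and
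\begin{equation}\label{K}
C_{\ell\ell'}=\frac{(2N)!}{2^{N+1}\ell!\,\ell'!},\qquad
K^p_{\ell\ell'}(x)=\int_{2x}^\infty d\zeta\,\frac{\zeta^{2N}e^{-\zeta}}{(2N)!}\,
p_\ell\!\left(\frac{2x}\zeta\right)p_{\ell'}\!\left(\frac{2x}\zeta\right).
\end{equation}
For two sets of response functions $a_\ell$ and $b_\ell$, let
\begin{equation}\label{form}
\mathcal P(a,b)=G^2T\sump_n\sum_{\ell,\ell'}\frac{C_{\ell\ell'}}{r^{2N+2}}\,a_\ell(u_n)\,b_{\ell'}(u_n)\,K^p_{\ell\ell'}(u_nr).
\end{equation}
Define $K^q$ and $\mathcal Q$ in the same way with $q$ in place of $p$. With $\zeta=2kr$, Eq.~(\ref{master}) reads
\begin{equation}\label{UPQ}
U_{AB}=-\mathrm{Re}\,\mathcal P(d^{A*},d^B)-\mathrm{Re}\,\mathcal Q(s^A,s^B).
\end{equation}
Since $-\partial_r(e^{-2kr}/r)=(1+2kr)e^{-2kr}/r^2$, the force $-\partial_rU_{AB}$ is given by the same formulas with the positive factor $(1+\zeta)/r$ inserted in Eq.~(\ref{K}).

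For parity-symmetric objects, Eq.~(\ref{ab}) splits the energy into a like part and a cross part,
\begin{align}
\Ul_{AB}&=-(\mathcal P+\mathcal Q)(\alpha^A,\alpha^B)-(\mathcal P+\mathcal Q)(\beta^A,\beta^B),\label{like}\\
\Uc_{AB}&=(\mathcal P-\mathcal Q)(\alpha^A,\beta^B)+(\mathcal P-\mathcal Q)(\beta^A,\alpha^B).\label{cross}
\end{align}
By Eq.~(\ref{pqineq}), every term of $\Uc_{AB}$ is a superposition of the functions $e^{-2kr}/r$ with nonnegative weight. Consequently
\begin{equation}\label{cm}
(-\partial_r)^m\,\Uc_{AB}\ge0\qquad(m=0,1,2,\dots),
\end{equation}
with strict inequality unless $\Uc_{AB}$ vanishes identically. \emph{The gravitoelectric-gravitomagnetic force is repulsive for every pair of multipoles, at every distance and temperature.} By the same argument, the like terms are always attractive.

At quadrupole order the kernels are
\begin{equation}\label{K22}
K^p_{22}=e^{-2x}\sum_{m=0}^8\frac{(2x)^m}{m!},\qquad
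K^q_{22}=\frac{e^{-2x}}{315}\left(315+630x+540x^2+240x^3+48x^4\right),
\end{equation}
and $C_{22}=315$. In particular,
\begin{equation}
315\,(K^p_{22}-K^q_{22})=2x^2e^{-2x}\left(45+90x+81x^2+42x^3+14x^4+4x^5+x^6\right).
\end{equation}
With $\beta_2=\frac49\chi$ this reproduces the cross potential of Ref.~\cite{Hao2025} at all distances. The $n=0$ term of Eq.~(\ref{like}) contains the high-temperature potential $-315G^2T\alpha^A_2(0)\alpha^B_2(0)/r^{10}$ of Ref.~\cite{Wu2017}.

We now turn to the asymptotic regimes at $T=0$, for objects with finitely many transitions. The moments of $c_m$ give $p_\ell-q_\ell=4t^2/\ell+O(t^4)$. It follows from Eq.~(\ref{K}) that
\begin{equation}
K^p-K^q\simeq\frac{8x^2}{\ell\ell'(2N-1)}\quad(x\to0),\qquad
\int_0^\infty K^p\,dx=\frac{2N+1}{2}\int_0^1p_\ell p_{\ell'}\,dt,
\end{equation}
with the analogous integral for $K^q$, while $K^p(0)=K^q(0)=1$. The term of $\Uc_{AB}$ containing $\alpha^A_\ell\beta^B_{\ell'}$ therefore has the nonretarded and retarded limits
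\begin{align}
U^{\mathrm{cross,NR}}_{\ell\ell'}&=\frac{4C_{\ell\ell'}}{\ell\ell'(2N-1)}\,\frac{G^2}{\pi r^{2N}}\int_0^\infty du\,u^2\alpha^A_\ell(u)\beta^B_{\ell'}(u),\label{NR}\\
U^{\mathrm{cross,R}}_{\ell\ell'}&=\frac{(2N+1)C_{\ell\ell'}}{4}\,\frac{G^2\alpha^A_\ell(0)\beta^B_{\ell'}(0)}{\pi r^{2N+3}}\int_0^1dt\,(p_\ell p_{\ell'}-q_\ell q_{\ell'}).\label{R}
\end{align}
The corresponding like term tends to $-C_{\ell\ell'}G^2(\pi r^{2N+2})^{-1}\int_0^\infty du\,\alpha^A_\ell\alpha^B_{\ell'}$ in the near regime. Its far limit is Eq.~(\ref{R}) with $\beta^B\to\alpha^B$ and the integrand $-(p_\ell p_{\ell'}+q_\ell q_{\ell'})$.

Table~\ref{tab} lists the lowest orders. Its first row agrees with Refs.~\cite{Ford,Hao2025}. The gravitodiamagnetic coupling of Ref.~\cite{Hao2026} amounts to a constant $\beta_2=-\frac25\sigma$ (see Appendix~\ref{app:pert}), and the same row then gives the potential $-3987G^2\sigma_A\sigma_B/(25\pi r^{11})$ found there.

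\begin{table}[t]
\caption{Asymptotic potentials at $T=0$ in units of $G^2/\pi$. The four columns multiply $\int_0^\infty du\,\alpha^A_\ell\alpha^B_{\ell'}$, $\int_0^\infty du\,u^2\alpha^A_\ell\beta^B_{\ell'}$, $\alpha^A_\ell(0)\alpha^B_{\ell'}(0)$ and $\alpha^A_\ell(0)\beta^B_{\ell'}(0)$, respectively. The entries are unchanged under $\alpha\leftrightarrow\beta$.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$(\ell,\ell')$ & Like, near & Cross, near & Like, far & Cross, far\\
\hline
$(2,2)$ & $-315\,r^{-10}$ & $45\,r^{-8}$ & $-\frac{3987}{4}r^{-11}$ & $\frac{1683}{4}r^{-11}$\\
$(2,3)$ & $-4725\,r^{-12}$ & $350\,r^{-10}$ & $-\frac{116675}{8}r^{-13}$ & $\frac{33475}{8}r^{-13}$\\
$(3,3)$ & $-103950\,r^{-14}$ & $4200\,r^{-12}$ & $-\frac{2642175}{8}r^{-15}$ & $\frac{510975}{8}r^{-15}$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Competition between repulsion and attraction}\label{sec:comp}

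How strong can the repulsion be? The ratio $K^q/K^p$ tends to zero at large $x$, so at a single high frequency the cross term can cancel almost all of the like terms. A sharp bound must therefore use the whole frequency sum. Let
\begin{equation}
\kappa=\int_0^1(1-t^2)^4\,dt=\frac{128}{315}.
\end{equation}
We prove in Appendix~\ref{app:key} that, if all $a_\ell$ and $b_\ell$ are nonnegative and nonincreasing, then
\begin{equation}\label{key}
\kappa\,\mathcal P(a,b)\le\mathcal Q(a,b)\le\mathcal P(a,b)
\end{equation}
for every $r$ and $T$. The same inequalities hold for $-\partial_r\mathcal P$ and $-\partial_r\mathcal Q$. The arguments in (1)--(3) below therefore apply to forces as well as energies.

\medskip
(1) \emph{For any two isotropic parity-symmetric objects with the coupling (\ref{H}), at every distance and temperature,}
\begin{equation}\label{main}
0\le\Uc_{AB}\le\frac{187}{443}\sqrt{\Ul_{AA}\,\Ul_{BB}} .
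\end{equation}
\emph{The forces obey the same inequality, and the constant is optimal.} Here $AA$ and $BB$ denote two copies of one object at the same $r$ and $T$.

To see this, put $\mathcal R=\mathcal P+\mathcal Q$. Since $(1-\kappa)/(1+\kappa)=187/443$, Eqs.~(\ref{cross}) and (\ref{key}) give
\begin{equation}
\Uc_{AB}\le\tfrac{187}{443}\left[\mathcal R(\alpha^A,\beta^B)+\mathcal R(\beta^A,\alpha^B)\right].
\end{equation}
For real $a$, the factorized form (\ref{master}) shows that $\mathcal P(a,a)$ and $\mathcal Q(a,a)$ are integrals of squares. Thus $\mathcal R$ is a positive semidefinite symmetric form. The Cauchy-Schwarz inequality for the pairs $(\alpha^A,\beta^A)$ and $(\beta^B,\alpha^B)$ yields Eq.~(\ref{main}).

For optimality, take two copies of an object with a scalar ground state and two excited quintets of opposite parity and equal energy, such that $\alpha_2=\beta_2$. By Table~\ref{tab}, at $T=0$ and large $r$ the ratio of the energies, and of the forces, tends to $1683/3987=187/443$.

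For identical objects, Eq.~(\ref{main}) becomes
\begin{equation}\label{ident}
\frac{256}{443}\,|\Ul_{AA}|\le-U_{AA}\le|\Ul_{AA}| .
\end{equation}
More than $57\%$ of the attraction always survives, with both cross terms counted.

Gravitodiamagnetic terms can make $\beta_\ell$ negative. Identical parity-symmetric objects then still attract, because Eq.~(\ref{master}) is minus an integral of squares. This is the counterpart, at the present order, of the mirror theorem~\cite{KK}. If $\beta_2$ is the only gravitomagnetic response, the lower bound in Eq.~(\ref{ident}) survives too. Indeed, $\max(\beta_2,0)$ is nonnegative and nonincreasing, and substituting it for $\beta_2$ can only raise $\Uc_{AA}$ and lower $|\Ul_{AA}|$.

\medskip
(2) For an object as in (1), define the asymmetry
\begin{equation}
\eta=\sup_{\ell,u}\frac{|\alpha_\ell(u)-\beta_\ell(u)|}{\alpha_\ell(u)+\beta_\ell(u)}\in[0,1],
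\end{equation}
where the supremum runs over nonzero responses. \emph{If $\eta_A\eta_B\le128/315$, the total force is not repulsive at any distance or temperature. For every pair of values $\eta_A,\eta_B$ with a larger product, there are objects that repel.}

The first statement follows from $d^A_\ell d^B_{\ell'}\ge-\eta_A\eta_B\,s^A_\ell s^B_{\ell'}$. Together with Eqs.~(\ref{UPQ}) and (\ref{key}), this gives
\begin{equation}
-U_{AB}\ge(\kappa-\eta_A\eta_B)\,\mathcal P(s^A,s^B).
\end{equation}
For the second, adjust the transition strengths in the two-quintet model so that $d^A_2=\eta_As^A_2$ and $d^B_2=-\eta_Bs^B_2$. At $T=0$ and large $r$,
\begin{equation}
U_{AB}\simeq\frac{2835\,G^2}{4\pi r^{11}}\left(\eta_A\eta_B-\frac{128}{315}\right)s^A_2(0)\,s^B_2(0).
\end{equation}
One consequence of the threshold concerns a single object. If all its ratios $\beta_\ell/\alpha_\ell$ lie between $187/443$ and $443/187$, then $\eta\le\kappa$, and no object of this class repels it.

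\medskip
(3) \emph{Two identical isotropic objects with the coupling (\ref{H}) never repel, even if they violate parity or time-reversal symmetry.}

This case arises as soon as one transition carries both $Q_L$ and $M_L$. Two copies of a chiral object are not mirror images, and $\mathrm{Re}\,\mathcal S^2$ in Eq.~(\ref{master}) can be negative. Nevertheless, Appendix~\ref{app:chiral} shows that $\mathrm{Re}\,\mathcal Q(s^A,s^B)\ge0$ for any two objects, and likewise for the force. The other term of Eq.~(\ref{UPQ}) is minus an integral of $|\mathcal D|^2$ when the objects are identical, which proves the statement.

The fraction $256/443$ in Eq.~(\ref{ident}) does require parity symmetry. Consider a scalar ground state $g$ and one quintet $e$ at energy $\omega_0$, with $\langle g|M_{ij}|e\rangle=-i\langle g|Q_{ij}|e\rangle$. Then $\langle e|Z_{ij}|g\rangle=0$, so at $T=0$ we have $d_2=0$ and $s_2=2\omega_0\alpha_2(0)/(\omega_0-iu)$. The integral of $\mathrm{Re}\,s_2^2$ over $u$ vanishes, and we may replace $K^q_{22}$ by $K^q_{22}-1$. Equation~(\ref{K22}) gives $\int_0^\infty(1-K^q_{22})\,dx/x^2=32/35$. Hence
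\begin{equation}
U_{AA}\simeq-\frac{576\,G^2\omega_0^2\,\alpha_2(0)^2}{\pi r^9}\qquad(\omega_0r\ll1).
\end{equation}
The interference of $Q_{ij}$ and $M_{ij}$ cancels the $r^{-10}$ attraction completely.

\medskip
(4) \emph{Identical anisotropic objects can repel at every distance.}

Let A be parity symmetric, without permanent moments, and with $Q_{ij}$ and $M_{ij}$ both proportional to $\varepsilon^+=(\hat x\hat x-\hat y\hat y)/\sqrt2$. Its polarizabilities are defined by Eqs.~(\ref{sd}) and (\ref{ab}) with $\Delta$ replaced by $\varepsilon^+\otimes\varepsilon^+$. Let B be a copy displaced along the $z$ axis and turned through $45^\circ$ about it. Appendix~\ref{app:chiral} gives, with $x_n=u_nr$,
\begin{equation}\label{aniso}
U_{AB}=\frac{2G^2T}{r^{10}}\sump_n\alpha_2(u_n)\beta_2(u_n)\,x_n^2\left(3+3x_n+2x_n^2+x_n^3\right)^2e^{-2x_n}.
\end{equation}
Every nonzero term is positive and decreases with $r$. Isotropy therefore cannot be dropped from (1) or (3).

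\section{Summary}

We have expressed the two-graviton interaction of isotropic objects, with all mass and mass-current multipoles, as the Yukawa superposition (\ref{master}). Its gravitoelectric-gravitomagnetic part is repulsive at every order, distance and temperature, with the asymptotic forms (\ref{NR}) and (\ref{R}). For identical parity-symmetric objects with linear coupling, this part is at most $187/443$ of the attraction. Different objects of this kind need $\eta_A\eta_B>128/315$ in order to repel. Both limits are approached by quadrupoles in the retarded regime at zero temperature, so higher multipoles, additional levels and thermal fluctuations cannot move them. Breaking parity can remove the leading attraction between identical isotropic objects but cannot reverse the force, whereas breaking isotropy can.

\appendix

\section{The fourth-order free energy}\label{app:pert}

Expand the partition function in $H_{\mathrm{int}}$ in imaginary time. Each time-ordered average factorizes into averages over A, over B and over the free field. Terms with a single vertex on one object vanish because $\langle Z_L\rangle=0$. The leading $r$-dependent term thus has two vertices on each object.

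Write $F_L(\tau)=\sqrt T\sum_ue^{-iu\tau}F_L(u)$ and $F^\dagger_L(\tau)=\sqrt T\sum_ue^{iu\tau}\bar F_L(u)$, where $u$ runs over Matsubara frequencies of both signs. By Eq.~(\ref{sd}), averaging two vertices over one object leaves
\begin{equation}\label{W}
W=\sum_\ell\frac1{4\,\ell!}\sum_u\left[2s_\ell\,\bar F_L(u)F_L(u)+d_\ell\,\bar F_L(u)\bar F_L(-u)+d^*_\ell\,F_L(u)F_L(-u)\right].
\end{equation}
A coupling quadratic in the field, with mean value $-b\,B_LB_L/(2\,\ell!)$, contributes a term of the same form with $s_\ell=-d_\ell=b$. It therefore adds the constant $b$ to $\beta_\ell$.

The free energy is $U_{AB}=-T\langle W_AW_B\rangle_{\mathrm{conn}}$. Equation~(\ref{F}) gives $\langle FF\rangle=\langle\bar F\bar F\rangle=0$, so the only contraction is
\begin{equation}
D_{LL'}(u,\br)=\langle F_L(u,\br_A)\bar F_{L'}(u,\br_B)\rangle,\qquad\br=\br_A-\br_B .
\end{equation}
We show below that $D_{L'L}(u,-\br)=D_{LL'}(u,\br)$. Wick's theorem then gives
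\begin{equation}\label{wick}
U_{AB}=-T\sum_u\sum_{\ell,\ell'}\frac{D_{LL'}(u,\br)}{4\,\ell!\,\ell'!}
\left[s^A_\ell s^B_{\ell'}\,D_{LL'}(u,\br)+\mathrm{Re}(d^{A*}_\ell d^B_{\ell'})\,D_{LL'}(-u,\br)\right].
\end{equation}

\section{The two-point function and the summation over polarizations}\label{app:pol}

For a unit vector $\bn$ with triad $(\mathbf e_1,\mathbf e_2,\bn)$, let $\tilde{\mathbf e}=(\mathbf e_1-i\mathbf e_2)/\sqrt2$. Then
\begin{equation}
e_i\tilde e_a=\tfrac12\left(\delta_{ia}-n_in_a-i\epsilon_{iac}n_c\right),
\end{equation}
so $\Pi_{ijab}(\bn)=(e_i\tilde e_a)(e_j\tilde e_b)$ is a polynomial of degree four in $\bn$. At any temperature, Eq.~(\ref{F}) gives
\begin{equation}
D_{ijab}(u,\br)=8\pi G\int\frac{d^3k}{(2\pi)^3}\,k^3e^{i\bk\cdot\br}
\left[\frac{\Pi_{ijab}(\hat\bk)}{k-iu}+\frac{\Pi_{ijab}(-\hat\bk)}{k+iu}\right].
\end{equation}
A monomial of degree $m\le4$ in the components of $\bk$ is multiplied here by
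\begin{equation}
k^{3-m}\left[\frac1{k-iu}+\frac{(-1)^m}{k+iu}\right]=\frac{2(iu)^{4-m}}{k^2+u^2}+\text{polynomial in }k^2 .
\end{equation}
The polynomial contributes only at $\br=0$. For $\br\ne0$, therefore,
\begin{equation}\label{D}
D_{ijab}(u,\br)=4Gu^4\,\Pi_{ijab}(-\nabla/u)\,\frac{e^{-|u|r}}{r},
\end{equation}
which is continuous at $u=0$. The higher $D_{LL'}$ follow by differentiating with respect to $\br_A$ and $\br_B$. The symmetry used in Appendix~\ref{app:pert} is a consequence of $\Pi_{abij}(-\bn)=\Pi_{ijab}(\bn)$.

For $u>0$ and $z>0$ we use Weyl's plane-wave expansion,
\begin{equation}
\frac{e^{-ur}}r=\int\frac{d^2k_\perp}{2\pi u\gamma}\,e^{-u\bn\cdot\br},\qquad
\bn=(-i\bk_\perp/u,\gamma),\qquad\gamma=\sqrt{1+k_\perp^2/u^2},
\end{equation}
in which $\bn\cdot\bn=1$. Define $Y_L=n_{\langle i_1}\cdots n_{i_{\ell-2}}e_{i_{\ell-1}}e_{i_\ell\rangle}$, and $\tilde Y_L$ likewise with $\tilde{\mathbf e}$. Then
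\begin{equation}\label{weyl}
D_{LL'}(u,\br)=4G(-1)^\ell u^N\int\frac{d^2k_\perp}{2\pi u\gamma}\,e^{-u\bn\cdot\br}\,Y_L\tilde Y_{L'} .
\end{equation}
The function $D_{LL'}(-u,\br)$ is the same expression with $Y$ and $\tilde Y$ interchanged.

Each full contraction in Eq.~(\ref{wick}) depends on $\br$ only through $r$. It can therefore be recovered from its integral over a plane of constant $z$, and this integral pairs $\bk_\perp$ with $-\bk_\perp$. Choose $\bk_\perp$ along $\hat x$. The triads for $\pm\bk_\perp$ are obtained from $(\hat x,\hat y,\hat z)$ by rotations about $\hat y$ through complex angles $\pm\theta$, with $\cos\theta=\gamma$ and $\sin\theta=-ik_\perp/u$.

The tensor $Y_L(0)$ has angular momentum $\ell$ and projection $2$. For real angles, and hence for all angles by analyticity, $Y_L(\theta)\tilde Y_L(\theta')$ is thus a constant times the Wigner function $\mathsf d^\ell_{22}(\theta-\theta')$. This function is~\cite{Edmonds}
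\begin{equation}\label{wigner}
\mathsf d^\ell_{22}(2\theta)=\binom{2\ell}{\ell-2}\sum_m(-1)^mc_m\cos^{2\ell-2m}\!\theta\,\sin^{2m}\!\theta
=\cos^4\!\theta\;P^{(0,4)}_{\ell-2}(\cos2\theta),
\end{equation}
where $P^{(0,4)}_{\ell-2}$ is a Jacobi polynomial. A rotation by $\pi$ about $\hat y$ exchanges $Y_L$ with $(-1)^\ell\tilde Y_L$. Using $\sin^2\theta=1-\gamma^2$, we obtain
\begin{align}
Y_L(\theta)\tilde Y_L(-\theta)=\tilde Y_L(\theta)Y_L(-\theta)&=\lambda_\ell\,\gamma^{2\ell}p_\ell(1/\gamma),\nonumber\\
Y_L(\theta)Y_L(-\theta)=\tilde Y_L(\theta)\tilde Y_L(-\theta)&=\lambda_\ell\,\gamma^{2\ell}q_\ell(1/\gamma),\label{YY}
\end{align}
with a common constant $\lambda_\ell$. To fix it, let $\gamma\to\infty$. Then $\bn\simeq\gamma\mathbf v_\pm$ with the null vectors $\mathbf v_\pm=(\mp i,0,1)$, and $\mathbf e\simeq\tilde{\mathbf e}\simeq\pm i\bn/\sqrt2$. Both $Y_L(\pm\theta)$ and $\tilde Y_L(\pm\theta)$ behave as $-\frac12\gamma^\ell\mathbf v_\pm^{\otimes\ell}$. Since $\mathbf v_+\cdot\mathbf v_-=2$, we find $\lambda_\ell=2^{\ell-2}$.

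Let $X(r)=D_{LL'}(u,\br)D_{LL'}(-u,\br)$. Its integral over the plane is $2\pi\int_z^\infty rX\,dr$. Equations~(\ref{weyl}) and (\ref{YY}), with $d^2k_\perp=2\pi u^2\gamma\,d\gamma$, give
\begin{equation}
\int_z^\infty rX(r)\,dr=2^NG^2u^{2N}\int_1^\infty d\gamma\,\gamma^{2N-1}e^{-2u\gamma z}\,p_\ell(1/\gamma)\,p_{\ell'}(1/\gamma).
\end{equation}
Differentiating with respect to $z$ and putting $k=u\gamma$ yields
\begin{equation}
X(r)=\frac{2G^2}r\int_u^\infty dk\,(2k^2)^Ne^{-2kr}\,p_\ell(u/k)\,p_{\ell'}(u/k).
\end{equation}
The contraction $D_{LL'}(\pm u,\br)D_{LL'}(\pm u,\br)$ is given by the same formula with $q$ in place of $p$. Both results extend to $u=0$ by continuity. Substituting them into Eq.~(\ref{wick}) and combining $u$ with $-u$ gives Eq.~(\ref{master}).

It remains to prove Eq.~(\ref{pqineq}). Its outer bounds are clear from Eq.~(\ref{pq}), which also shows that $p_\ell$ and $q_\ell$ are nonincreasing on $[0,1]$. Put $\rho=1-t^2$ and $c_{\ell-1}=c_\ell=0$. Pairing terms gives
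\begin{align}
p_\ell-q_\ell&=\sum_{2m<\ell}(c_m-c_{\ell-m})(\rho^m-\rho^{\ell-m}),\\
q_\ell-\rho^2p_\ell&=\rho^2\sum_{2m<\ell-2}(c_{\ell-2-m}-c_m)(\rho^m-\rho^{\ell-2-m}).
\end{align}
For the first sum, note that
\begin{equation}
c_m\propto\binom\ell m^2\frac{(\ell-m)(\ell-m-1)}{(\ell-m+1)(\ell-m+2)} .
\end{equation}
The last factor is nonincreasing in $m=0,\dots,\ell$, so $c_m\ge c_{\ell-m}$ for $2m<\ell$. The $m=0$ term is strictly positive for $t>0$. In the second sum, $c_{\ell-2-m}/c_m=\binom{\ell+2}{m+4}/\binom{\ell+2}{m}\ge1$ because $2m+4\le\ell+2$. This proves Eq.~(\ref{pqineq}).

We also need the zeros of $p_\ell$. By Eq.~(\ref{wigner}), $p_\ell(t)=\prod_i(1-\xi_it^2)$, where the $\xi_i$ are the zeros of $P^{(0,4)}_{\ell-2}(2\xi-1)$. They lie in $(0,1)$ and interlace for consecutive $\ell$~\cite{Szego}. The only zero at $\ell=3$ is $5/6$, so the largest zero is at least $5/6$ for all $\ell\ge3$. Hence
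\begin{equation}\label{mono}
\frac{p_\ell(t)}{1-\frac56t^2}\ \text{ is positive and nonincreasing on $[0,1]$ for $\ell\ge3$.}
\end{equation}

\section{Comparison of the repulsive and attractive interactions}\label{app:key}

The upper bound in Eq.~(\ref{key}) follows from $q_\ell\le p_\ell$. For the lower bound it suffices to show, for each $(\ell,\ell')$ and every nonnegative nonincreasing $f$, that
\begin{equation}\label{goal}
\sump_nf(u_n)\left[K^q_{\ell\ell'}-\kappa K^p_{\ell\ell'}\right](u_nr)\ge0,
\end{equation}
both with and without the factor $1+\zeta$ in Eq.~(\ref{K}). We take $T>0$. The case $T=0$ follows by letting the Riemann sums converge at fixed $f$.

We use the following sign-change rule. Suppose that $g_n\ge0$ for $n\le n_0$, that $g_n\le0$ for $n>n_0$, and that $\sum'_ng_n\ge0$. If $f_n$ is nonnegative and nonincreasing, then $(f_n-f_{n_0})g_n\ge0$ for all $n$, and so
\begin{equation}\label{rule}
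\sump_nf_ng_n\ge f_{n_0}\sump_ng_n\ge0 .
\end{equation}

\medskip
(1) \emph{Two quadrupoles.} The energy kernel is $\Phi=K^q_{22}-\kappa K^p_{22}$, and the force kernel is $\Psi=10\Phi-x\Phi'$. By Eq.~(\ref{K22}),
\begin{equation}
315\,e^{2x}\Phi=315+630x+540x^2+240x^3+48x^4-128\sum_{m=0}^8\frac{(2x)^m}{m!}\equiv\sum_m\phi_mx^m .
\end{equation}
The $\phi_m$ are positive for $m\le3$ and negative for $4\le m\le8$. The coefficients of $315\,e^{2x}\Psi$ are $(10-m)\phi_m+2\phi_{m-1}$, which are positive for $m\le3$ and negative for $5\le m\le9$. By Descartes' rule, $\Phi$ and $\Psi$ each change sign exactly once on $x>0$, from positive to negative. In view of Eq.~(\ref{rule}), it is enough to treat $f=1$.

Define $\hat\Phi(v)=\int_0^\infty\Phi(x)\cos(2vx)\,dx$. With $h=2\pi Tr$, Poisson summation gives
\begin{equation}\label{poisson}
h\sump_n\Phi(nh)=\hat\Phi(0)+2\sum_{m\ge1}\hat\Phi(\pi m/h),
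\end{equation}
and similarly for $\Psi$. We show that both transforms are nonnegative. Put $x=\zeta t/2$ in Eq.~(\ref{K}), integrate over $\zeta$, and write $w=v^2$. This gives
\begin{align}
\hat K^p_{22}&=\frac94\int_{-1}^1\frac{dt}{(1+ivt)^{10}}=\frac{9-84w+126w^2-36w^3+w^4}{2(1+w)^9},\\
\hat K^q_{22}&=\frac94\int_{-1}^1\frac{(1-t^2)^4\,dt}{(1+ivt)^{10}}=\frac{9\kappa}{2(1+w)^5}.
\end{align}
The second integral is the Feynman parametrization of $(1+iv)^{-5}(1-iv)^{-5}$. Since $\hat\Psi=11\hat\Phi+v\,\partial_v\hat\Phi$, we find
\begin{align}
\hat\Phi&=4\kappa w\,\frac{15-9w+9w^2+w^3}{(1+w)^9},\\
\hat\Psi&=4\kappa w\,\frac{195-210w+180w^2+10w^3+w^4}{(1+w)^{10}} .
\end{align}
The quadratics $15-9w+9w^2$ and $195-210w+180w^2$ have negative discriminants. Every term on the right of Eq.~(\ref{poisson}) is therefore nonnegative, for both $\Phi$ and $\Psi$.

\medskip
(2) \emph{At least one higher multipole.} Here Eq.~(\ref{goal}) holds separately for each $\zeta$ in Eq.~(\ref{K}), which covers energy and force together. At fixed $\zeta$ the sum runs over the points $t_n=nh\le1$, where now $h=4\pi Tr/\zeta$. By Eq.~(\ref{pqineq}),
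\begin{equation}
q_\ell q_{\ell'}-\kappa p_\ell p_{\ell'}\ge\frac{p_\ell p_{\ell'}}{1-\frac56t^2}\,g(t),\qquad
g(t)=\left(1-\tfrac56t^2\right)\left[(1-t^2)^4-\kappa\right].
\end{equation}
The prefactor is positive and nonincreasing by Eq.~(\ref{mono}), and $g$ changes sign once, from positive to negative. By Eq.~(\ref{rule}) it suffices to prove $\sum'_{t_n\le1}g(t_n)\ge0$. For $h>1$ the sum is $g(0)/2>0$. For $h\le1$ we use
\begin{equation}
h\sump_{t_n\le1}g(t_n)\ge I_1-\kappa I_2,\qquad
I_1=h\sump_{t_n\le1}(1-t_n^2)^5,\qquad I_2=h\sump_{t_n\le1}\left(1-\tfrac56t_n^2\right),
\end{equation}
and show that $I_1\ge\frac13>\kappa I_2$.

If $h\ge2/3$, the $n=0$ term alone gives $I_1\ge1/3$. If $h<2/3$, we apply Poisson summation with
\begin{equation}
\int_0^1(1-t^2)^5\cos\nu t\,dt=3840\,\frac{j_5(\nu)}{\nu^5},
\end{equation}
where $j_5$ is a spherical Bessel function. The identity $\sum_m(2m+1)j_m^2=1$ implies $|j_5|\le1/\sqrt{11}$. At the frequencies $\nu=2\pi m/h>3\pi m$ this yields
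\begin{equation}
I_1\ge\frac{256}{693}-\frac{7680}{\sqrt{11}\,(3\pi)^5}\sum_{m\ge1}\frac1{m^5}>0.369-0.033>\frac13 .
\end{equation}

The sum $I_2$ is elementary. Put $a=(\lfloor1/h\rfloor+\frac12)h$ and $b=1+5h^2/72\le77/72$. Then
\begin{equation}
I_2=ba-\frac5{18}a^3\le\frac{2b}{3}\sqrt{\frac{6b}5}<0.81,
\end{equation}
where we have maximized over $a>0$. Hence $\kappa I_2<0.33<1/3$. This completes the proof of Eq.~(\ref{key}) for energies and forces.

\section{Chiral and anisotropic objects}\label{app:chiral}

We first show that $\mathrm{Re}\,\mathcal Q(s^A,s^B)\ge0$ for arbitrary isotropic objects. By Eq.~(\ref{spec}), $\mathrm{Re}(s^A_\ell s^B_{\ell'})$ is a nonnegative combination of $\delta_{n0}$ and of the functions
\begin{equation}
g_\pm(u)=\frac{\omega_1\omega_2\pm u^2}{(\omega_1^2+u^2)(\omega_2^2+u^2)},\qquad\omega_1,\omega_2>0 .
\end{equation}
Only $g_-$ takes negative values, and it changes sign once. Partial fractions and the identity $T\sum'_n\omega/(\omega^2+u_n^2)=\frac14\coth(\omega/2T)$ give
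\begin{equation}
T\sump_ng_-(u_n)=\frac{\coth(\omega_1/2T)-\coth(\omega_2/2T)}{4(\omega_2-\omega_1)}\ge0,
\end{equation}
with the cases $\omega_1=\omega_2$ and $T=0$ understood as limits. The kernel $K^q_{\ell\ell'}(x)$ is nonnegative and nonincreasing, with or without the factor $1+\zeta$, because the $q_\ell$ are. We may therefore apply Eq.~(\ref{rule}) with $f_n=K^q_{\ell\ell'}(u_nr)$. This proves the claim for the energy and the force.

Finally we derive Eq.~(\ref{aniso}). The rotation by $45^\circ$ turns $\varepsilon^+$ into $\varepsilon^\times=(\hat x\hat y+\hat y\hat x)/\sqrt2$. Appendix~\ref{app:pert} applies with $D_{LL'}$ replaced by the single function $\delta(u)=\varepsilon^+_{ij}D_{ijab}(u,r\hat z)\varepsilon^\times_{ab}$. On the axis, $D$ is diagonal in the angular momentum about $\hat z$. The diagonal entries of $\Pi$ for projections $\pm2$ are $(1\pm n_z)^4/16$, so by Eq.~(\ref{D}) those of $D$ are
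\begin{equation}
D_\pm=\frac G4\,(u\mp\partial_r)^4\,\frac{e^{-|u|r}}r .
\end{equation}
Thus $\delta=(D_+-D_-)/2i$ is imaginary and odd in $u$, and
\begin{equation}
|\delta|=\frac{2G}{r^5}\,x\left(3+3x+2x^2+x^3\right)e^{-x},\qquad x=|u|r .
\end{equation}
Equation~(\ref{wick}) becomes $U_{AB}=\frac T{16}\sum_u(s_2^2-d_2^2)|\delta|^2$. With $s_2^2-d_2^2=4\alpha_2\beta_2$, this is Eq.~(\ref{aniso}).

\begin{thebibliography}{99}
\bibitem{LIGO} B.~P. Abbott \emph{et al.}, Phys. Rev. Lett. \textbf{116}, 061102 (2016).
\bibitem{Donoghue} J.~F. Donoghue, Phys. Rev. Lett. \textbf{72}, 2996 (1994).
\bibitem{Ford} L.~H. Ford, M.~P. Hertzberg, and J. Karouby, Phys. Rev. Lett. \textbf{116}, 151301 (2016).
\bibitem{Wu2016} P. Wu, J. Hu, and H. Yu, Phys. Lett. B \textbf{763}, 40 (2016).
\bibitem{Holstein} B.~R. Holstein, J. Phys. G \textbf{44}, 01LT01 (2017), arXiv:1609.00714.
\bibitem{Hao2024} D. Hao, J. Hu, and H. Yu, \emph{Quantum gravitomagnetic interaction}, arXiv:2406.17402.
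\bibitem{Wu2017} P. Wu, J. Hu, and H. Yu, \emph{Interaction between two gravitationally polarizable objects induced by thermal bath of gravitons}, arXiv:1705.07694.
\bibitem{Cheng} S. Cheng, T. Wang, and Z. Zhang, \emph{Gravitational Casimir-Polder interaction in a thermal bath}, arXiv:2608.08128.
\bibitem{Hao2026} D. Hao, J. Hu, and H. Yu, \emph{Quantum gravitodiamagnetic interaction}, arXiv:2603.27180.
\bibitem{Hao2025} D. Hao, J. Hu, and H. Yu, \emph{Repulsive quantum gravitoelectric-gravitomagnetic interaction}, arXiv:2501.02470.
\bibitem{FS} G. Feinberg and J. Sucher, Phys. Rev. A \textbf{2}, 2395 (1970).
\bibitem{Au} C.-K. Au and G. Feinberg, Phys. Rev. A \textbf{6}, 2433 (1972).
\bibitem{Michels} M.~A.~J. Michels and L.~G. Suttorp, Physica \textbf{67}, 137 (1973).
\bibitem{Emig} T. Emig, N. Graham, R.~L. Jaffe, and M. Kardar, Phys. Rev. Lett. \textbf{99}, 170403 (2007).
\bibitem{Jenkins} J.~K. Jenkins, A. Salam, and T. Thirunamachandran, Phys. Rev. A \textbf{50}, 4767 (1994).
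\bibitem{Safari} H. Safari, P. Barcellona, S.~Y. Buhmann, and A. Salam, \emph{Medium-assisted van der Waals dispersion interactions involving chiral molecules}, arXiv:1911.04753.
\bibitem{Schoger2022} T. Schoger, B. Spreng, G.-L. Ingold, and P.~A. Maia Neto, \emph{Casimir effect between spherical objects: proximity-force approximation and beyond using plane waves}, arXiv:2205.10819.
\bibitem{Schoger2024} T. Schoger and G.-L. Ingold, \emph{Switching the sign of the Casimir force between two PEMC spheres}, arXiv:2401.14738.
\bibitem{KK} O. Kenneth and I. Klich, Phys. Rev. Lett. \textbf{97}, 160401 (2006).
\bibitem{Ross} A. Ross, Phys. Rev. D \textbf{85}, 125033 (2012).
\bibitem{Edmonds} A.~R. Edmonds, \emph{Angular Momentum in Quantum Mechanics} (Princeton University Press, Princeton, 1957), Sec.~4.1.
\bibitem{Szego} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed. (American Mathematical Society, Providence, 1975), Sec.~3.3.
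\end{thebibliography}

\end{document}
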